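\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{defi}{Definition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{co}[defi]{Corollary}
\newtheorem{re}[defi]{Remark}

\title[The optimal exponent in the Quillen--Suslin theorem]{The optimal exponent in the effective Quillen--Suslin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quillen--Suslin theorem, unimodular matrix, elimination, Nullstellensatz}
\subjclass{13C10, 13P10, 14Q20}

\begin{document}

\begin{abstract}
Let $k$ be an infinite field and let $F$ be a unimodular $p\times s$ matrix over $k[x_1,\dots,x_n]$, with entries of degree at most $d$, where $d\ge 2$. By the Quillen--Suslin theorem, $FM=(I_p\ 0)$ for some invertible matrix $M$. Earlier upper bounds for $\deg M$ grow like $d^{2n}$, while examples force the order $d^n$. We prove that $d^n$ is the true order: one can choose $M$ so that $M$ and $M^{-1}$ have degree at most $20n^3(n+p-1)(pd)^n$. A similar bound holds for a basis of any direct summand of a free module.
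\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an infinite field, $R=k[x_1,\dots,x_n]$, and let $F$ be a $p\times s$ matrix over $R$ which is unimodular, i.e., whose $p\times p$ minors generate $R$. The theorem of Quillen and Suslin \cite{qui}, \cite{sus} provides an invertible matrix $M$ with $FM=(I_p\ 0)$. How large must the degree of $M$ be, if the entries of $F$ have degree at most $d$?

When $F$ is a row, the first column of $M$ is a B\'ezout relation. For such relations the order $d^n$ is necessary and sufficient \cite{kol}, \cite{jel}. Singly exponential bounds for the whole matrix $M$ go back to Fitchas and Galligo \cite{fg}. Caniglia et al.\ \cite{ccd} obtained $(p(d+1))^{O(n)}$; see \cite{ads} for bases of projective modules. The best bound known to us is $3n^2(p(d+1))^{2n}$, due to Cortadellas, D'Andrea and Montoro \cite{cdm}. This leaves the exponent of $d$ undetermined between $n$ and $2n$. We show that it is $n$. Namely, for $d\ge2$ there is an invertible matrix $M$ over $R$ such that

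(a) $FM=(I_p\ 0)$,

(b) $\deg M,\ \deg M^{-1}\le 20n^3(n+p-1)(pd)^n.$

\noindent Thus, up to a factor polynomial in $n$, completing a unimodular row costs no more than finding one B\'ezout relation for it. We do not claim that the factor in front of $(pd)^n$ is optimal.

The proofs quoted above eliminate $x_n$, write $1$ as a combination of the eliminants, and use this identity to deform $x_n$ to $0$. Degree is lost twice. The eliminants have degree about $d^2$, which doubles the exponent in the Nullstellensatz. Then the terms of the identity are substituted for $x_n$ in polynomials of degree $d$, which costs another factor $d$.

We avoid the first loss with the idea of Galligo and Jelonek \cite{gj}, which continues \cite{jel}: Perron's theorem, applied to a generic projection of $(x,z)\mapsto(zh(x),x)$, gives elements of an elimination ideal together with B\'ezout relations of optimal degree. We apply it to a curve, and combine it with a local cohomology argument in the manner of \cite{kol}. We avoid the second loss by presenting the module by a linear pencil in $x_n$ whose source has rank $n$, whatever $d$ is. Here we adapt the proof of Heymann's lemma from control theory \cite{hau} to families. The final step is a form of Quillen's patching \cite{qui}.

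\section{Main Result}

In this section we state the theorem and deduce the bound announced above. We rely on two classical results, for which see \cite{plo} and \cite{ls}.

\begin{theo}[Perron]\label{perron}
Let $\mathbb L$ be a field and let $Q_1,\dots,Q_{n+1}\in\mathbb L[x_1,\dots,x_n]$ have positive degrees $d_1,\dots,d_{n+1}$. Give the variable $T_i$ the weight $d_i$. Then some non-zero $P\in\mathbb L[T_1,\dots,T_{n+1}]$ of weighted degree at most $d_1\cdots d_{n+1}$ satisfies $P(Q_1,\dots,Q_{n+1})=0$.
\end{theo}

\begin{theo}[Brian\c{c}on--Skoda, Lipman--Sathaye]\label{bs}
Let $\mathfrak c$ be an ideal generated by $n$ elements in a polynomial ring over a field. If $f$ is integral over $\mathfrak c$, then $f^n\in\mathfrak c$.
\end{theo}

The degree of a vector or a matrix is the largest total degree of its entries. A map $\psi$ \emph{raises degrees by at most $b$} if $\deg\psi(z)\le\deg z+b$ for all $z$. We write $\K$ for an algebraic closure of $k$.

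Let $E\subset R^s$ be a direct summand of rank $r$ and corank $p=s-r$. Since $R$ is factorial, $\bigwedge^rE$ is free. The coordinates $D_\alpha$ of a generator of it in $\bigwedge^rR^s$ are the \emph{Pl\"ucker coordinates} of $E$. They generate the unit ideal. We put $\deg E=\max_\alpha\deg D_\alpha$. If $E=\ker F$ with $F$ unimodular, the $D_\alpha$ are the maximal minors of $F$ up to sign. If $E$ is the image of an idempotent matrix of degree $d$, then $\deg E\le\min(r,p)\,d$.

\begin{theo}\label{main}
Let $k$ be an infinite field and let $E\subset k[x_1,\dots,x_n]^s$ be a direct summand of rank $r$ and corank $p\ge1$. Assume that $\deg E\le D$, where $D\ge2$. Then there is an isomorphism $\psi:k[x_1,\dots,x_n]^r\to E$ such that $\psi$ and $\psi^{-1}$ raise degrees by at most
$$16n^3(n+p-1)D^n.$$
In particular $E$ has a basis whose degree is at most this number.
\end{theo}

The proof occupies Sections \ref{elim}--\ref{deform}.

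\begin{co}\label{cor}
Let $F$ be a unimodular $p\times s$ matrix over $R$ with $\deg F\le d$, where $d\ge2$. There is $M\in GL_s(R)$ such that

(a) $FM=(I_p\ 0)$,

(b) $\deg M,\ \deg M^{-1}\le 20n^3(n+p-1)(pd)^n.$
\end{co}

\begin{proof}
Put $D=pd$. The maximal square submatrices $F_\alpha$ of $F$ satisfy a relation $1=\sum a_\alpha\det F_\alpha$ with $\deg a_\alpha\le2D^n$, by \cite[Theorem 1.1]{jel}. Combining the adjugates of the $F_\alpha$ with these coefficients, we get a right inverse $F^-$ of $F$ of degree at most $3D^n$. Let $\psi$ be given by Theorem \ref{main} for $E=\ker F$. Take for $M$ the columns of $F^-$ followed by those of $\psi$. The rows of $M^{-1}$ are those of $F$, followed by those of $\psi^{-1}\circ(1-F^-F)$. Since $\deg(1-F^-F)\le4D^n$, the bound follows.
\end{proof}

\begin{re}
{\rm The exponent $n$ cannot be lowered. For $n\ge2$ take the standard example (see \cite{kol})
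$$F=(x_1^d,\ x_1x_n^{d-1}-x_2^d,\ \dots,\ x_{n-2}x_n^{d-1}-x_{n-1}^d,\ x_{n-1}x_n^{d-1}-1).$$
This row is unimodular. On the curve $x_n=\varepsilon^{-1}$, $x_i=\varepsilon^{d^{n-i}-1}$ $(i<n)$, it equals $(\varepsilon^{d^n-d},0,\dots,0)$. So every $M$ satisfying (a) has $\deg M\ge d^n-d$. By Cramer's rule, also $\deg M^{-1}\ge(d^n-d)/(n-1)$. Block diagonal matrices give the same lower bound for $\deg M$ for every $p$.}
\end{re}

\section{An elimination argument}\label{elim}

In this section we attach to $E$ an ideal $J$ in which $x_n$ does not occur, and we estimate its vanishing at infinity.

If $r=0$ or $\deg E=0$, then $E$ has a constant basis and there is nothing to prove. So let $r\ge1$ and $1\le\delta:=\deg E\le D$. Write $t=x_n$ and $A=k[x_1,\dots,x_{n-1}]$. Linear changes of the variables and permutations of the coordinates of $R^s$ preserve degrees. Hence we may assume that the Pl\"ucker coordinate $\Delta$ which belongs to the last $r$ coordinates is monic of degree $\delta$ in $t$.

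Write vectors as $z=(z',z'')\in R^p\times R^r$. By Cramer's rule, and because $R^s/E$ is torsion free,
\begin{equation}\label{eqE}
E=\ker\Phi,\qquad \Phi(z)=Gz''-\Delta z',
\end{equation}
where $G$ is a $p\times r$ matrix whose entries are Pl\"ucker coordinates up to sign. In particular
\begin{equation}\label{degE}
\deg z=\deg z''\quad\text{for } z\in E.
\end{equation}
The maximal minors of $\Phi$ are proportional to the $D_\alpha$, and one of them is $\pm\Delta^p$. So they are the polynomials $\pm\Delta^{p-1}D_\alpha$.

Put $S=k[x_0,\dots,x_{n-1}]$. We homogenize all $D_\alpha$ to degree $\delta$ with the variable $x_0$, and keep the names $D_\alpha,\Delta,G,\Phi$. Let $I\subset S[t]$ be the ideal of these forms. Its zeros in $\PP^n$ lie on the hyperplane $x_0=0$. The module $B=(S[t]/(\Delta))^p$ is free over $S$, with basis $t^ie_l$, where $0\le i<\delta$ and $1\le l\le p$. Consider the $S[t]$-linear map
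$$S[t]^r\ni z\mapsto\bar z=Gz\bmod\Delta\in B.$$
It has rank $\delta$ over $S$. Indeed, for $x_0=1$ its image is the cokernel of the projection $E\to R^r$, and this projection has determinant $\Delta$. We denote by $J\subset S$ the homogeneous ideal generated by the $\delta\times\delta$ minors of this $S$-linear map.

For the rest of the section we assume $n\ge2$ and extend the scalars to $\K$. Let $h_1,\dots,h_n$ be general linear combinations of the affine Pl\"ucker coordinates, and let $H_1,\dots,H_n$ be their homogenizations. They have degree $\delta$. Since the $D_\alpha$ have no common zero in $\K^n$, we have $\dim V(h_1,\dots,h_j)\le n-j$ for all $j$. Put $X=V(h_1,\dots,h_{n-1})$, and let $\overline X$ be its projective closure.

The first lemma is the construction of \cite{gj}. We give the proof because we need information on the leading form.

\begin{lem}\label{gjlem}
Let $\omega$ be a point at infinity outside $\overline X$. There are polynomials $g_1,\dots,g_{n-1}$ such that

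(a) $\deg g_ih_i\le\delta^{n-1}$,

(b) the leading form of $\phi=\sum g_ih_i$ does not vanish at $\omega$.
\end{lem}

\begin{proof}
Let $z$ be a new variable. The algebra $\mathcal A=\K[x_1,\dots,x_n,zh_1,\dots,zh_{n-1}]$ is the coordinate ring of a variety of dimension $n+1$ in $\K^n\times\K^{n-1}$. Its points at infinity form a set of dimension $n$, and those with $x_1=\dots=x_n=0$ a set of dimension at most $n-2$. Two general linear forms $\ell_1,\ell_2$ in $x_1,\dots,x_n$ therefore cut the set at infinity down to dimension at most $n-2$. Another $n-1$ general forms in all the coordinates cut it down to the empty set. Taking linear combinations of the latter, we find that $\mathcal A$ is finite over the polynomial ring
$$\mathcal A_0=\K[\Psi_1,\dots,\Psi_{n-1},\ell_1,\ell_2],\qquad\Psi_i=zh_i+\lambda_i(x),$$
where the $\lambda_i$ are linear forms.

The set $\overline X$ has finitely many points at infinity. As $\ell_1,\ell_2$ are general, the projection $(x_0:\ell_1:\ell_2)$ is defined on $\overline X\cup\{\omega\}$, and the image of $\omega$ is not in the image of $\overline X$. So some $\phi_0\in\K[\ell_1,\ell_2]$ vanishes on $X$ and has a leading form which is non-zero at $\omega$. A power $\phi_0^a$ lies in $(h_1,\dots,h_{n-1})$. Then $z\phi_0^a\in\mathcal A$, and $z$ is integral over $\mathcal A_0[1/\phi_0]$.

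Apply Theorem \ref{perron} over $\K(z)$ to $\Psi_1,\dots,\Psi_{n-1},\ell_1,\ell_2$. Clear the denominators and pass to an irreducible factor. We obtain an irreducible relation
$$b_0z^e+b_1z^{e-1}+\dots+b_e=0,\qquad e\ge1,\quad b_i\in\mathcal A_0,\quad b_0\ne0,$$
in which every $b_i$ has weighted degree at most $\delta^{n-1}$. The ring $\mathcal A_0[1/\phi_0]$ is normal, so it contains all $b_i/b_0$. The $b_i$ have no common factor, hence $b_0$ divides a power of $\phi_0$. Thus $\phi=b_0$ is a polynomial in $\ell_1,\ell_2$ whose leading form is non-zero at $\omega$.

Now substitute $\Psi_i=zh_i+\lambda_i$ in the relation and take the coefficient of $z^e$. This writes $-\phi$ as the sum, over $i\ge1$, of the coefficients of $z^i$ in $b_i$. Each of these is a sum of products of degree at most $\delta^{n-1}$, and each product has a factor $h_j$.
\end{proof}

\begin{lem}\label{finite}
Put $L_1=(n-1)\delta^{n-1}$. There is a homogeneous ideal $I_0\supset I$ such that

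(a) $I_0$ defines a finite subscheme of $\PP^n$ of length at most $\delta^n$,

(b) $x_0^{L_1}I_0\subset I$.
\end{lem}

\begin{proof}
Put $m=n-1$, $L_0=\delta^{m}$, $\mathfrak h=(H_1,\dots,H_m)$ and $U=\mathfrak h:x_0^\infty$. The ideal $U$ defines the closure of an affine complete intersection. This is either empty or a curve without embedded points, of degree at most $\delta^{m}$. The form $H_n$ vanishes on none of its components. So $I_0=U+I$ satisfies (a), by B\'ezout's theorem. It remains to show that $x_0^{mL_0}U\subset\mathfrak h$. (For bounds of this kind see also \cite{dfgs}.)

Let $\mathfrak a=\mathfrak h:x_0^{L_0}$ and $\mathfrak b=\mathfrak a+(x_0)$. By Lemma \ref{gjlem}, the zeros of $\mathfrak b$ in $\PP^n$ are among the finitely many points of $\overline X$ at infinity. Hence the local cohomology $H^j_{\mathfrak b}$ of a free module vanishes for $j\le m$.

Let $\mathcal K_i$ be the terms of the Koszul complex of $H_1,\dots,H_m$. Let $\mathcal Z_i,\mathcal B_i,\mathcal H_i$ be its cycles, boundaries and homology. Every $\mathcal H_i$ is killed by $\mathfrak h$, hence by $x_0^{L_0}\mathfrak a$. For $i\ge1$ it is also killed by a power of $x_0$, because $\dim X\le1$. So $x_0^{L_0}\mathcal H_i$ is $\mathfrak b$-torsion. Therefore, for $i,j\ge1$, the module $H^j_{\mathfrak b}(\mathcal H_i)\cong H^j_{\mathfrak b}(\mathcal H_i/x_0^{L_0}\mathcal H_i)$ is killed by $x_0^{L_0}$.

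For $1\le i<m$ we have exact sequences
$$0\to H^i_{\mathfrak b}(\mathcal B_{i-1})\to H^{i+1}_{\mathfrak b}(\mathcal Z_i),\qquad
H^{i+1}_{\mathfrak b}(\mathcal B_i)\to H^{i+1}_{\mathfrak b}(\mathcal Z_i)\to H^{i+1}_{\mathfrak b}(\mathcal H_i).$$
Moreover $H^m_{\mathfrak b}(\mathcal B_{m-1})=0$, since $\mathcal B_{m-1}\cong\mathcal K_m$. By descending induction, $x_0^{(m-1)L_0}$ kills $H^1_{\mathfrak b}(\mathcal B_0)$, and so it kills the submodule $H^0_{\mathfrak b}(\mathcal H_0)$. Finally $x_0^{L_0}(U/\mathfrak h)$ is killed by $\mathfrak a$ and by a power of $x_0$, so it lies in $H^0_{\mathfrak b}(\mathcal H_0)$. Hence $x_0^{mL_0}U\subset\mathfrak h$.
\end{proof}

Let $v$ be a discrete valuation of the function field of $\PP^{n-1}$, trivial on $\K$, with valuation ring $V$. Choose $i\le n-1$ such that $x_j/x_i\in V$ for $0\le j\le n-1$. Setting $x_i=1$, we regard forms of $S$ as elements of $V$, and forms of $S[t]$ as elements of $V[t]$. This defines $v(c)$ for a form $c\in S$, and $v(J)$ as the least value of $v$ on $JV$.

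\begin{theo}\label{loj}
For every such valuation, $v(J)\le(n+p-1)\,\delta^n\,v(x_0)$.
\end{theo}

\begin{proof}
All lengths are taken over $V$. Let $\mathcal M\subset V[t]^p$ be the image of $\Phi$. Let $\mathcal M'$ be its saturation in $V[t]^p$ with respect to a uniformizer, and put $\mathcal N=\mathcal M'/\mathcal M$. The module $\mathcal M/\Delta V[t]^p$ is the image of $z\mapsto\bar z$ in $B\otimes V$. Its saturation is $Q'=\mathcal M'/\Delta V[t]^p$, which is free of rank $\delta$ over $V$. By the theory of elementary divisors, $\mathcal N$ has length $v(J)$.

We claim that $\mathcal N$ is killed by $I$ and is locally generated by $p$ elements over $V[t]$. Localize at a maximal ideal of $V[t]$ which contains the uniformizer. The local ring is regular of dimension two, and the uniformizer is not a zero divisor on $V[t]^p/\mathcal M'$. So $\mathcal M'$ becomes free of rank $p$. Choosing a basis, we write $\Phi=\Phi_1\Phi_2$, where $\Phi_1$ is square and $\Phi_2$ is a $p\times s$ presentation matrix of $\mathcal N$. If $I_2$ is the ideal of maximal minors of $\Phi_2$, then
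$$\det\Phi_1\cdot I_2=\Delta^{p-1}I.$$
The ideal $I_2$ has finite colength, since $\mathcal N$ has finite length. The ideal $I$ has finite colength too, since it contains the monic polynomial $\Delta$ and becomes trivial over the fraction field of $V$. Unique factorization gives $I_2=I$. As $I_2$ kills $\mathcal N$, the claim follows.

The module $\mathcal N/x_0^{L_1}\mathcal N$ is a quotient of $Q'/x_0^{L_1}Q'$. Its length is thus at most $\delta L_1v(x_0)=(n-1)\delta^nv(x_0)$.

By Lemma \ref{finite}(b), $x_0^{L_1}\mathcal N$ is a module over $V[t]/I_0V[t]$. This ring is obtained by base change to $V$ from the coordinate ring of the scheme of $I_0$ in the chart $x_i\ne0$. That coordinate ring has at most $\delta^n$ composition factors, each of them the residue field of a point with $x_0=0$. After base change each factor gives a quotient of $V/x_0V$. So $V[t]/I_0V[t]$ is Artinian, of length at most $\delta^nv(x_0)$. By the claim, $x_0^{L_1}\mathcal N$ is generated by $p$ elements over this ring, and its length is at most $p\delta^nv(x_0)$. Adding the two estimates finishes the proof.
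\end{proof}

\section{A general position argument}\label{general}

In this section $n\ge1$. We construct $n$ determinants which generate the unit ideal of $A$ with the right degree bound.

Put $N=\delta+n$. Let $S_j$ denote the forms of degree $j$ in $S$, and let $e_1,\dots,e_r$ be the standard basis of $S[t]^r$. Given $w_j\in S_je_2+\dots+S_je_r$ for $1\le j<N$, define
$$u_1=e_1,\qquad u_{j+1}=tu_j+w_j.$$
The vector $u_j$ is homogeneous of degree $j-1$, and its first coordinate is $t^{j-1}$. Consider the free graded $S$-modules
$$W=\bigoplus_{j=1}^NSu_j,\qquad W^+=W\oplus S\,tu_N\oplus Se_2\oplus\dots\oplus Se_r.$$
We have $tW\subset W^+$ and $S^r\subset W^+$.

A \emph{chart} consists of the following $S$-linear maps:

(i) a map $\pi:B\to S^\delta$ which sends each $t^ie_l$ into $S_i^\delta$;

(ii) maps $\xi_0,\dots,\xi_n:W^+\to S$, with $\xi_i$ homogeneous of degree $i$, such that
\begin{equation}\label{chain}
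\xi_0(z)=0,\qquad\xi_i(z)=\xi_{i-1}(tz)\qquad(z\in W,\ 1\le i\le n).
\end{equation}
The values of $\xi_i$ on $tu_N,e_2,\dots,e_r$ are arbitrary forms of the appropriate degrees. We call them the \emph{free values} of $\xi_i$. So the charts form an affine space. To a chart we attach
$$\Theta:W\ni z\mapsto(\pi(\bar z),\xi_1(z),\dots,\xi_n(z))\in S^N,\qquad c=\det\Theta.$$
The entries of $\Theta$ have degree at most $2N$. The determinant $c$ is a form, whose degree $\gamma\le2N^2$ does not depend on the chart.

Put $\Lambda=0$ if $n=1$, and $\Lambda=4n(n+p-1)D^n$ if $n\ge2$.

\begin{theo}\label{unity}
One can choose $w_1,\dots,w_{N-1}$ and $n$ charts, all defined over $k$, with non-zero determinants $c_1,\dots,c_n$, so that after setting $x_0=1$ there are $a_j\in A$ with

(a) $\deg a_jc_j\le\Lambda$,

(b) $1=\sum_{j=1}^na_jc_j$.
\end{theo}

\begin{proof}
We work over $\K$. Every choice below is made in a non-empty open subset of an affine space, so it can be made over the infinite field $k$.

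Let $Y\to\PP^{n-1}$ be the blow-up of $J$. It is an irreducible projective variety of dimension $n-1$. Let $\eta\in Y$ be a closed point with local ring $\OO$. We set to $1$ a coordinate of $\PP^{n-1}$ which does not vanish at $\eta$. The ideal $J\OO$ is generated by one minor $\theta$. By Cramer's rule, the image $Q$ of $\OO[t]^r\to B\otimes\OO$ is free of rank $\delta$ over $\OO$, the columns of this minor being a basis. The fibre $Q_\eta$ is a $\K[t]$-module of dimension $\delta$, and we have a $\K[t]$-linear surjection $\K[t]^r\to Q_\eta$. Note that forms of any given degree take arbitrary values at $\eta$.

\smallskip
\emph{Step 1. For general $w_1,\dots,w_{N-1}$, the images $q_1,\dots,q_N$ of $u_1,\dots,u_N$ span $Q_\eta$ for every $\eta\in Y$.}

Fix $\eta$, and let $P_j$ be the span of $q_1,\dots,q_j$. It depends only on $w_1,\dots,w_{j-1}$. Assume that $P_j\ne Q_\eta$. Then the $w_j$ for which $q_{j+1}\in P_j$ form a proper affine subspace, possibly empty. Indeed, otherwise $P_j$ contains $tq_j$ and the images of $e_2,\dots,e_r$. It then also contains $tq_i$ for $i<j$, by the recursion, and it contains the image $q_1$ of $e_1$. So it is a submodule containing all the generators, a contradiction.

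If $P_N\ne Q_\eta$, then at most $\delta-1$ of the $N-1$ steps enlarge the span. So $q_{j+1}\in P_j$ for at least $n$ indices $j$. For a given set of $n$ indices, each index lowers the dimension of the set of possible $w_j$, whatever the earlier choices are. Thus the tuples $(w_j)$ which are bad for $\eta$ form a set of codimension at least $n$. The bad pairs $(\eta,(w_j))$ form a closed set, and $\dim Y=n-1$. Hence a general tuple is good for all $\eta$. We fix such a tuple.

\smallskip
\emph{Step 2. For every chart $c\in J\OO$, and for a general chart $c/\theta$ does not vanish at a given point $\eta$.}

Let $\iota:Q\to B\otimes\OO$ be the inclusion. We have $c=\det(\pi\iota)\det\Theta'$, where
$$\Theta':W\otimes\OO\ni z\mapsto(\bar z,\xi_1(z),\dots,\xi_n(z))\in Q\oplus\OO^n.$$
The maximal minors of $\iota$ generate $\theta\OO$. By the Cauchy--Binet formula, $\det(\pi\iota)\in\theta\OO$. The quotient $\det(\pi\iota)/\theta$ is a unit if the value of $\pi$ at $\eta$ is a suitable coordinate projection. It remains to choose the $\xi_i$ so that $\Theta'$ is injective at $\eta$.

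Let $W_\eta\subset W^+_\eta\subset\K[t]^r$ be the fibres of $W$ and $W^+$. By Step 1, the kernel $Z_0$ of $W_\eta\to Q_\eta$ has dimension $n$. Let $Z_i\subset Z_0$ be the common kernel of $\xi_1,\dots,\xi_i$. By (\ref{chain}) it depends only on $\xi_0,\dots,\xi_{i-1}$. Suppose that $i<n$ and $Z_i\ne0$. We show that $Z_{i+1}\ne Z_i$ for suitable free values of $\xi_i$.

If $tz\notin W_\eta$ for some $z\in Z_i$, we can choose them so that $\xi_{i+1}(z)=\xi_i(tz)\ne0$. If instead $tZ_i\subset W_\eta$, then $tZ_i\subset Z_0$. In this case $Z_{i+1}=Z_i$ would give $\xi_l(tz)=\xi_{l+1}(z)=0$ for $z\in Z_i$ and $1\le l\le i$. This means $tZ_i\subset Z_i$, which is impossible for a non-zero finite dimensional subspace of $\K[t]^r$.

So we can achieve $Z_n=0$. The non-vanishing of $c/\theta$ at $\eta$ is an open condition on the chart, and we have shown that it is not empty.

\smallskip
\emph{Step 3. The identity.}

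The local functions $c/\theta$ define a section of a line bundle on $Y$. By Step 2, a general chart gives a section which vanishes on no component of a given closed subset of $Y$. Hence $n$ successive general charts give non-zero sections with no common zero. In other words, $c_1,\dots,c_n$ generate $J\OO$ at every point of $Y$.

If $n=1$, then $c_1$ becomes a non-zero constant for $x_0=1$, and we are done. Let $n\ge2$ and $L=4(n+p-1)D^n$. Since $N\le nD$ and $n\le2D^{n-2}$, we have
\begin{equation}\label{NL}
\gamma\le2N^2\le4nD^n\le L.
\end{equation}
We claim that $x_0^L$ is integral over $(c_1,\dots,c_n)$ in $\K[x_0,\dots,x_{n-1}]$. It is enough to test this on discrete valuations $v$ of the fraction field which are non-negative on this ring \cite[Section 6.8]{sh}. Put $\nu=\min_iv(x_i)\ge0$. The restriction of $v$ to the function field of $\PP^{n-1}$ has a centre on $Y$. So Theorem \ref{loj} gives
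$$\min_jv(c_j)-\gamma\nu\le L\,(v(x_0)-\nu);$$
if the restriction is trivial, both sides are zero. As $\gamma\le L$, we get $\min_jv(c_j)\le Lv(x_0)$, which proves the claim.

By Theorem \ref{bs}, $x_0^{nL}\in(c_1,\dots,c_n)$. This is a linear condition, so it holds over $k$. Take a homogeneous representation and set $x_0=1$. Since $\Lambda=nL$, we obtain (a) and (b).
\end{proof}

\section{A deformation argument}\label{deform}

In this section we use Theorem \ref{unity} to move the variable $t$ to $0$, and we complete the proof of Theorem \ref{main}.

Set $x_0=1$. Let $T$ be a new variable and $C=A[T]$. We extend the scalars from $A$ to $C$ in $E,B,W,W^+$ and in all the maps, without changing their names. Degrees are now total degrees in $x_1,\dots,x_{n-1},t,T$.

By (\ref{eqE}) and (\ref{degE}), a vector of $E$ is determined by its last $r$ coordinates, and has the same degree as they have. So we may identify $E$ with $\{z\in C[t]^r:\bar z=0\}$ and put
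$$Z=E\cap W,\qquad Z^+=E\cap W^+.$$
For $z\in E$ and $\tau\in C$, however, $z(\tau)\in C^s$ will denote the value at $t=\tau$ of the whole vector. Let $E_\tau=\{z(\tau):z\in E\}$. Then $E_T$ is the original module with $t$ renamed $T$. The module $E_0$ is extended from a direct summand of $A^s$, of corank $p$ and of degree at most $\delta$.

Put $\mu=\delta$ if $n=1$, and $\mu=2N^2$ if $n\ge2$. Each of our $n$ charts has the following properties.

(P1) \emph{The map $\xi_i$ raises degrees by at most $i$, and $h\mapsto\pi(h\bmod\Delta)$ does not raise degrees.} For $z\in W^+$, the coefficients of $u_1,\dots,u_N,tu_N$ are the coefficients of $1,t,\dots,t^N$ in the first coordinate of $z$. It follows that the coefficient of a basis vector of degree $j$ has degree at most $\deg z-j$. This gives the first assertion. The second holds because division by $\Delta$ does not raise degrees.

(P2) \emph{The adjugate $\Theta^*:C^N\to W$ raises degrees by at most $\mu$.} Its entries have degree at most $2N(N-1)$, and they are constant if $n=1$. The vectors $u_j$ have degree at most $N-1$.

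(P3) \emph{The map $\pi$ is injective on $Q=\{\bar z:z\in C[t]^r\}$.} Indeed $Q$ is torsion free of rank $\delta$ over $C$, and $\pi(Q)$ has rank $\delta$ because $c\ne0$.

\begin{lem}\label{lift}
Let $\tau=0$ or $\tau=T$. Then

(a) the kernel of $Z^+\ni z\mapsto z(\tau)\in E_\tau$ is $(t-\tau)Z$,

(b) every $\zeta\in E_\tau$ has a preimage in $Z^+$ of degree at most $\deg\zeta+\delta+\Lambda+\mu$.
\end{lem}

\begin{proof}
(a) Clearly $(t-\tau)Z$ lies in the kernel. Conversely, let $z\in Z^+$ and $z(\tau)=0$. Then $z=(t-\tau)w$ with $w\in C[t]^s$, and $w\in E$ by (\ref{eqE}). Let $\partial$ be the operator which removes the constant term in $t$ and divides by $t$. We have $\partial u_{j+1}=u_j$, $\partial(tu_N)=u_N$ and $\partial e_l=0$, so $\partial W^+\subset W$. Hence $w''=\sum_{i\ge0}\tau^i\partial^{i+1}z''\in W$, that is, $w\in Z$.

(b) Write $\zeta=z(\tau)$ with $z\in E$. Then $\zeta-z=(t-\tau)y$ for some $y\in C[t]^s$. So $\Phi(\zeta)=(t-\tau)h$ with $h=\Phi(y)$. It follows that $\deg h\le\deg\zeta+\delta-1$, and that $q=h\bmod\Delta$ belongs to $Q$. Put
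$$w''=\sum_{j=1}^na_j\,\Theta_j^*(\pi_j(q),0)\in W,$$
where the index $j$ refers to the $j$-th chart. By (P3), the image of $\Theta_j^*(\pi_j(q),0)$ in $Q$ is $c_jq$. Therefore the image of $w''$ is $q$, and there is $w'$ such that $w=(w',w'')$ satisfies $\Phi(w)=h$.

The vector $\zeta-(t-\tau)w$ lies in $E$, has value $\zeta$ at $t=\tau$, and has its last $r$ coordinates in $W^+$. The degree bound follows from (P1), (P2) and (\ref{degE}).
\end{proof}

\begin{lem}\label{move}
Let $c$ be the determinant of one of our charts. Let $\tau,\tau'\in C$ have degree at most $\Lambda+1$, and assume that $c$ divides $\tau-\tau'$. Then there is an automorphism $\Omega$ of the $C$-module $Z^+$ such that

(a) $\Omega((t-\tau)w)=(t-\tau')w$ for all $w\in Z$,

(b) $\Omega$ and $\Omega^{-1}$ raise degrees by at most $n(\Lambda+1)+\mu$.
\end{lem}

\begin{proof}
We first work over $C[1/c]$. For $z\in W^+$ put $\xi(z)=\sum_{i=0}^n\xi_i(z)\varepsilon^i$, and compute modulo $\varepsilon^{n+1}$. Since $\Theta$ is now invertible, (P3) shows that $\xi$ maps $Z[1/c]$ bijectively onto the truncated polynomials in $\varepsilon$ without constant term. So we can define a linear map $\Pi_\tau:Z^+[1/c]\to Z[1/c]$ by
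$$\xi(\Pi_\tau z)=\frac{\varepsilon}{1-\tau\varepsilon}\,\xi(z),$$
and likewise $\Pi_{\tau'}$. By (\ref{chain}), $\varepsilon\,\xi(tw)=\xi(w)$ for $w\in W$. Hence
\begin{equation}\label{left}
\Pi_\tau((t-\tau)w)=w\qquad(w\in Z).
\end{equation}
The identity
$$\frac{\varepsilon}{1-\tau\varepsilon}-\frac{\varepsilon}{1-\tau'\varepsilon}=(\tau-\tau')\,\frac{\varepsilon}{1-\tau'\varepsilon}\cdot\frac{\varepsilon}{1-\tau\varepsilon}$$
gives $\Pi_\tau-\Pi_{\tau'}=(\tau-\tau')\Pi_{\tau'}\Pi_\tau$, and the same holds with $\tau,\tau'$ exchanged. Consequently
$$\Omega=1+(\tau-\tau')\Pi_\tau\qquad\text{and}\qquad\Omega'=1+(\tau'-\tau)\Pi_{\tau'}$$
are mutually inverse. Property (a) follows from (\ref{left}).

Explicitly, for $z\in Z^+$,
$$c\,\Pi_\tau z=\Theta^*(0,y_1,\dots,y_n),\qquad y_i=\sum_{l=0}^{i-1}\tau^{i-1-l}\xi_l(z).$$
As $c$ divides $\tau-\tau'$, the maps $\Omega$ and $\Omega'$ have no denominators, so they preserve $Z^+$. By (P1), $\deg y_i\le\deg z+(n-1)(\Lambda+1)$. The factor $(\tau-\tau')/c$ has degree at most $\Lambda+1$. Now (P2) gives (b).
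\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\tau_j=T\sum_{i\le j}a_ic_i$ for $0\le j\le n$. Then $\tau_0=0$, $\tau_n=T$, $\deg\tau_j\le\Lambda+1$, and $c_j$ divides $\tau_j-\tau_{j-1}$. Apply Lemma \ref{move} to $\tau_{j-1},\tau_j$ and the $j$-th chart, and compose the $n$ automorphisms. The composite carries $tZ$ onto $(t-T)Z$. By Lemma \ref{lift} it induces an isomorphism
$$E_0\cong Z^+/tZ\longrightarrow Z^+/(t-T)Z\cong E_T.$$
Evaluation at $0$ or $T$ does not raise degrees. So this isomorphism and its inverse raise degrees by at most
$$b_n=\delta+\Lambda+\mu+n\big(n(\Lambda+1)+\mu\big).$$

For $n=1$ we get $b_1=3\delta+1\le8pD$. For $n\ge2$ we have $\Lambda=nL$, and $n^2+\delta\le\mu\le L$ by (\ref{NL}). Hence $b_n\le(n^3+2n+2)L\le2n^3L$. In both cases
$$b_n\le8n^3(n+p-1)D^n.$$

The module $E_0$ is extended from a direct summand of $A^s$ of corank $p$ and degree at most $D$. We argue by induction on $n$, the case of no variables being trivial. The isomorphism from $A^r$ onto this summand extends to $C^r\to E_0$ coefficientwise in $T$, with the same bounds. Composing, we obtain $\psi$. Since $D\ge2$, the maps $\psi$ and $\psi^{-1}$ raise degrees by at most
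$$\sum_{m=1}^n8m^3(m+p-1)D^m\le16n^3(n+p-1)D^n.\qedhere$$
\end{proof}

\end{document}
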